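\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cp}{\mathrm{Cap}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Fittings and fillings of the standard sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kwon and Zehmisch that a
symplectically aspherical fitting of the unit cotangent bundle of an
odd-dimensional sphere is diffeomorphic to the unit co-disc bundle.
Deleting the hypersurface of the fitting from the capped manifold leaves
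an aspherical filling of the standard contact sphere, so that no
analysis of bubbling is needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{sec:intro}}

To what extent is a compact symplectic manifold determined by its
contact type boundary? In higher dimensions the model answer is due to
Eliashberg--Floer--McDuff \cite{mcd91}: a symplectically aspherical
filling of the standard contact sphere is a ball.
Barth--Geiges--Zehmisch \cite{bgz19} extended uniqueness to simply
connected, subcritically Stein fillable contact manifolds, and
Kwon--Zehmisch \cite{kz19} obtained a uniqueness theorem in a critical
case. We show that their theorem follows quickly from the model case.

Fix $d\geq1$ and put $n=2d+1$. Let $(M,\xi)$ be the unit cotangent
bundle $ST^*S^n$ with its canonical contact structure, and let
$W_{\st}=DT^*S^n$ be the {\bf standard filling}. All fillings are
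strong, compact and connected. A symplectic manifold is
{\bf symplectically aspherical} if every smooth map of $S^2$ into it has
zero symplectic area.

The standard filling embeds into $\C^{d+1}\times\C P^d$. Exchanging it
for another filling $(W,\omega)$ produces a symplectic manifold $Z$.
Roughly speaking, $(W,\omega)$ is a {\bf fitting} if the complex
hypersurface $H=\C^{d+1}\times\C P^{d-1}$ survives this exchange,
together with a neighbourhood, and has intersection number zero with all
spheres in $W$. The precise definition is recalled in
Section~\ref{sec:definition}.

\begin{thm}[Kwon--Zehmisch]
\label{thm:main}
Every symplectically aspherical fitting $(W,\omega)$ of $(M,\xi)$ is
diffeomorphic to $W_{\st}$.
\end{thm}

The proof in \cite{kz19} studies holomorphic spheres in a partial
compactification of $Z$, in a class that is not of minimal area. The
possible Gromov limits are enumerated, and the last candidate is ruled
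out by intersecting it with the hypersurface.
Bimmermann--Stratmann--Zehmisch \cite{bsz25} and Kwon--Oba \cite{ko26}
state the result for all aspherical fillings. They too analyse Gromov
limits in a compactification of $Z$, and they quote the topological part
of \cite{kz19}; see Remark~\ref{rem:general}.

We delete the hypersurface instead. The complement of $H$ in
$\C^{d+1}\times\C P^d$ is $\C^n$, so its complement in $Z$ looks like
$\C^n$ at infinity. On spheres the symplectic area is proportional to the
intersection number with the hypersurface, so this complement is
aspherical. By Eliashberg--Floer--McDuff it is contractible. Hence $Z$
has the homotopy type of $\C P^d$, and this determines $W$.

The cap and the idea of building an $h$-cobordism from a section of
$M\to S^n$ come from \cite{kz19}, which follows \cite{bgz19}. No result
of \cite{kz19,bsz25,ko26} is used. Holomorphic curves enter only through
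the contractibility of aspherical fillings of the standard sphere. The
classical proof of that fact, in which no bubbling can occur, is included
in Appendix~\ref{sec:appendix}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{From the capped manifold to the diffeomorphism type\label{sec:top}}

\subsection{The cap\label{sec:cap}}

Give $Z_{\st}=\C^{d+1}\times\C P^d$ the product complex structure
$J_{\st}$ and the product symplectic form for which lines in $\C P^d$
have area $\pi$. We write $z$ for the coordinate on $\C^{d+1}$. The map
$z\mapsto(z,[\bar z])$ embeds the unit sphere $S^n\subset\C^{d+1}$ as a
Lagrangian submanifold \cite{alp94}. After rescaling, a Weinstein
neighbourhood of it is identified with $W_{\st}$. For a filling
$(W,\omega)$ of $(M,\xi)$, gluing along $M$ as in \cite{kz19} defines
\[
\cp:=Z_{\st}\setminus\Int W_{\st}\,,
\qquad
(Z,\Omega):=(W,\omega)\cup_M\cp\,.
\]
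Being an $S^{2d}$-bundle over $S^{2d+1}$, the manifold $M$ is simply
connected.

\subsection{A criterion\label{sec:criterion}}

Choose $z_0\in\C^{d+1}$ such that $P:=\{z_0\}\times\C P^d$ lies in $\cp$.

\begin{prop}
\label{prop:top}
If the inclusion $P\subset Z$ is a homotopy equivalence, then $W$ is
diffeomorphic to $W_{\st}$.
\end{prop}

\begin{proof}
By the Seifert--van Kampen theorem $1=\pi_1Z=\pi_1W*\pi_1\cp$, so $W$ is
simply connected. Since $H_*(Z,P)=0$, Poincar\'e--Lefschetz duality,
excision and the exact sequence of the triple $(Z,\cp,P)$ give
\[
H^{2n-k}W\cong H_k(W,M)\cong H_k(Z,\cp)\cong H_{k-1}(\cp,P)\,.
\]
The last group does not involve $W$, and the same computation applies to
$W_{\st}$. Thus $W$ has the integral cohomology, and hence the integral
homology, of $S^n$.

As $n$ is odd, $M\to S^n$ has a section. By the Gysin sequence its image
$S$ generates $H_nM$. Since $H_nZ=H_nP=0$, the Mayer--Vietoris sequence
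of $Z=W\cup_M\cp$ shows that $H_nM\to H_nW\cong\Z$ is onto. Therefore
$H_*(W,S)=0$.

Push $S$ along a collar into $\Int W$. Its normal bundle is the sum of
its normal bundle in $M$ and a trivial line bundle, and this sum is
$T^*S^n$. So it has a closed tubular neighbourhood $W_0\subset\Int W$
diffeomorphic to $W_{\st}$. The cobordism $X=W\setminus\Int W_0$ has
dimension $2n\geq6$ and simply connected ends. It is simply connected by
Seifert--van Kampen, and $H_*(X,\partial W_0)=H_*(W,W_0)=0$. These are
the hypotheses of the $h$-cobordism theorem \cite[Theorem~9.1]{miln65},
so $X\cong[0,1]\times\partial W_0$ and $W\cong W_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Contractibility via a standard end\label{sec:end}}

We need only the following part of \cite[Theorem~1.5]{mcd91}; see also
\cite[Theorem~1.1]{bgz19} or Appendix~\ref{sec:appendix}.

\begin{thm}[Eliashberg--Floer--McDuff]
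\label{thm:efm}
A symplectically aspherical filling of the standard contact sphere
$S^{2n-1}$, $n\geq3$, is contractible.
\end{thm}

Let $B\subset\C^n$ be the closed unit ball. The next proof is the familiar
deformation of a weak filling of the sphere into a strong one, cf.\
\cite[Remark~2.11]{mnw13} and \cite[Section~2]{gnw16}.

\begin{prop}
\label{prop:end}
Let $V=K\cup_{\partial B}(\C^n\setminus\Int B)$, where $K$ is a compact
connected manifold with boundary $\partial B$. If $V$ carries an
aspherical symplectic form $\Omega$ that tames $\rmi$ on
$\C^n\setminus B$, then $K$ is contractible.
\end{prop}

\begin{proof}
Let $r$ be the radius on $\C^n$, and let
$\lambda_0=-\frac r2\,\rmd r\circ\rmi$ be the radial primitive of the
standard symplectic form. On $\{r>1\}\simeq S^{2n-1}$ we can write
$\Omega=\rmd\beta$. Choose smooth functions $f(r)$ and $\chi(r)$ such that
$f'\geq0$, $f=0$ for $r\leq2$, $f=1$ for $r\geq3$, and $\chi=0$ for
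$r\leq3$, $\chi=1$ for $r\geq4$. For $c>0$ put
\[
\Omega':=\Omega+\rmd\big(cf\lambda_0-\chi\beta\big)\,,
\]
where the $1$-form in brackets is extended by zero over $K$.

The form $\rmd(f\lambda_0)=f\,\rmd\lambda_0+f'\,\rmd r\wedge\lambda_0$ is
non-negative on complex lines, so $\Omega'$ tames $\rmi$ on
$\{1<r\leq3\}$. On $\{r\geq3\}$ we have
$\Omega'=c\,\rmd\lambda_0+\rmd\big((1-\chi)\beta\big)$. The last term
vanishes for $r\geq4$, so for large $c$ this form tames $\rmi$ as well.
Hence $\Omega'$ is symplectic. It is aspherical because $\Omega'-\Omega$
is exact, and it equals $c\,\rmd\lambda_0$ on $\{r\geq4\}$. Thus
Theorem~\ref{thm:efm} applies to $K\cup\{1\leq r\leq5\}\simeq K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fittings\label{sec:fittings}}

\subsection{Definition\label{sec:definition}}

Let $H=\C^{d+1}\times\C P^{d-1}\subset Z_{\st}$. Following
\cite[Section~4.1]{kz19}, we call $(W,\omega)$ a {\bf fitting} if some
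closed neighbourhood $U$ of $H$ in $Z_{\st}$ admits an embedding
$\varphi\co U\to Z$ with these properties:
\begin{enumerate}
\item[(F1)] $\varphi$ is the identity on $U\cap\cp$;
\item[(F2)] $\Omega$ tames $\varphi_*J_{\st}$ on $\varphi(U)$;
\item[(F3)] $\varphi_*[H\cap W_{\st}]\cdot A=0$ for every spherical class
$A\in H_2W$.
\end{enumerate}
By (F1) the co-oriented hypersurface $\varphi(H)$ is properly embedded
in $Z$, and $\varphi(H\setminus W_{\st})$ misses $W$. So (F3) says that
spheres in $W$ have intersection number zero with $\varphi(H)$.

From now on $(W,\omega)$ is a symplectically aspherical fitting.

\subsection{Deleting the hypersurface\label{sec:delete}}

Choose $R$ so large that $\{|z|>R\}$ lies in $\Int\cp$ and, as a subset
of $Z$, misses the compact set $\varphi(U\cap W_{\st})$. By (F1),
$\varphi|_{\Int U}$ extends by the identity to an embedding of the open
set
\[
N:=\Int U\cup\{|z|>R\}\subset Z_{\st}
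\]
into $Z$, which we still call $\varphi$. By (F2), $\varphi^*\Omega$ tames
$J_{\st}$ on all of $N$.

The complement of $N$ is a compact subset of the affine chart
$Z_{\st}\setminus H=\C^n$. After rescaling the coordinates of this chart,
it lies in the interior of the unit ball $B$. Put
\[
E:=Z_{\st}\setminus\Int B\subset N\,,
\qquad
K:=Z\setminus\varphi(\Int E)\,.
\]
Outside a compact set $\varphi|_E$ is the identity of the end of $\cp$.
Hence $\varphi(E)$ is closed and $K$ is a compact manifold with boundary
$\varphi(\partial B)$. It is connected because $Z$ and $\partial B$ are.
Identifying $E$ with $\varphi(E)$, we obtain
\begin{equation}
\label{eq:dec}
Z_{\st}=B\cup_{\partial B}E\,,
\qquad
Z=K\cup_{\partial B}E\,,
\end{equation}
and
\[
V:=Z\setminus\varphi(H)=K\cup_{\partial B}(\C^n\setminus\Int B)\,,
\]
where $\Omega$ tames $\rmi$ on $\C^n\setminus B$. We fix
$P=\{z_0\}\times\C P^d$ with $|z_0|>R$ so large that $P$ misses $B$. Then
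$P\subset E\cap\cp$, and $\varphi$ is the identity near $P$.

\begin{lem}
\label{lem:aspherical}
$(V,\Omega)$ is symplectically aspherical.
\end{lem}

\begin{proof}
It suffices to show that the homomorphism
\[
\theta(A):=\Omega(A)-\pi\,\varphi(H)\cdot A\,,\qquad A\in H_2Z\,,
\]
vanishes on spheres, since those in $V$ miss $\varphi(H)$.

On spheres in $W$ it vanishes by asphericity and (F3). In particular it
vanishes on $H_2M$, which consists of spherical classes by the Hurewicz
theorem. It also vanishes on a line $C\subset P$, which has area $\pi$
and intersection number $1$ with $\varphi(H)$. Since $C$ generates
$H_2Z_{\st}$, the Mayer--Vietoris sequence of
$Z_{\st}=W_{\st}\cup_M\cp$ shows that $C$ and $H_2M$ generate $H_2\cp$.
So $\theta$ vanishes on $H_2\cp$.

Finally, make a given sphere in $Z$ transverse to $M$. Cut it along the
circles of intersection and cap these off with discs in the simply
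connected manifold $M$. This writes its class as a sum of spheres in $W$
and spheres in $\cp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\label{sec:proof}}

By Lemma~\ref{lem:aspherical} and Proposition~\ref{prop:end}, $K$ is
contractible. In view of \eqref{eq:dec}, both quotient maps in
\[
Z\longrightarrow Z/K=E/\partial B=Z_{\st}/B\longleftarrow Z_{\st}
\]
are therefore homotopy equivalences. They agree on $P$, and $P$ is a
deformation retract of $Z_{\st}$. So the inclusion $P\subset Z$ is a
homotopy equivalence, and Proposition~\ref{prop:top} shows that $W$ is
diffeomorphic to $W_{\st}$.
\hfill Q.E.D.

\begin{rem}
\label{rem:general}
We neither use nor reprove the statement without fittings in
\cite{bsz25,ko26}. In the arXiv versions of these papers we could not
confirm the step that excludes the last bubble configuration, for the
following reasons. They concern the arguments and not the statement.

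In \cite[Section~2]{ko26} a closed ball of capacity $1$ is placed in a
copy of $\C P^{d+1}$ whose lines are taken to have area $1$. Comparing
volumes shows that this area must exceed $1$, and then the energy
estimate in the compactness lemma no longer excludes $b_1=-1$.

In \cite[Section~3]{bsz25} one needs a non-negative, strictly
plurisubharmonic function that vanishes on the Lagrangian sphere and is
defined on the complement of a hypersurface
$\hat H\subset\C P^1\times\C^d\times\C P^d$. However, the holomorphic
disc $\{1\leq|\zeta|\leq\infty\}\times\{0\}\times\{[1:0:\ldots:0]\}$
misses $\hat H$ and has its boundary on that sphere, which conflicts with
the maximum principle.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Fillings of the standard sphere\label{sec:appendix}}

For completeness we prove Theorem~\ref{thm:efm} by the degree argument of
\cite{mcd91}, in the form given in \cite[Section~2]{bgz19}. We use generic
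regularity of simple spheres and Gromov compactness
\cite[Chapters~3 and~5]{mcsa04}.

Let $K$ be the filling. After rescaling and adding a collar, it glues
symplectically to the complement of the unit ball $B$. Write
$(\zeta,y)\in\C\times\C^{n-1}$, give $\C P^1=\C\cup\{\infty\}$ an area
form of total area $a$ that is standard on $\{|\zeta|\leq2\}$, and put
\[
V=K\cup(\C^n\setminus\Int B)
\;\subset\;
\hat V=K\cup\big((\C P^1\times\C^{n-1})\setminus\Int B\big)\,.
\]
Cutting along $\partial B$ as in Lemma~\ref{lem:aspherical} shows that
every sphere in $\hat V$ has area in $a\Z$. So the class
$A=[\C P^1\times\{y\}]$, $|y|>1$, has the least positive area.
Holomorphic spheres in this class are therefore simple and cannot bubble.

Take a tame almost complex structure that is standard outside $\Int K$
and generic in $\Int K$. If a holomorphic sphere $u$ of class $A$ misses
$\Int K$ or meets $\{|y|>1\}$, then $y\circ u$ is constant by the maximum
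principle, so $u$ parametrises some $\C P^1\times\{y\}$. These spheres
have trivial holomorphic normal bundle and are regular. All others meet
$\Int K$ and are regular by genericity. Hence the unparametrised
holomorphic spheres of class $A$ form an oriented manifold of dimension
$2n+2c_1(A)-6=2n-2$. Let $\MM$ be the component that contains the spheres
$\C P^1\times\{y\}$, $|y|>1$. For $t\geq1$, a sphere in $\MM$ that meets
the compact set $K\cup\{|y|\leq t\}$ is contained in it. By Gromov
compactness such spheres form a compact subset of $\MM$.

For $1<|\zeta|\leq\infty$ the complex hypersurface
$Y_\zeta=\{\zeta\}\times\C^{n-1}$ contains no non-constant holomorphic
sphere, and $A\cdot Y_\zeta=1$. By positivity of intersections each sphere
in $\MM$ meets it exactly once, transversely. So each has a unique
parametrisation $u$ with $u(\zeta)\in Y_\zeta$ for $\zeta=2,3,\infty$,
and $u$ depends smoothly on the sphere. The evaluation map
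$\MM\times\C P^1\to\hat V$ is proper, and the preimage of
$V=\hat V\setminus Y_\infty$ is $\MM\times\C$. Thus
\[
\ev\co\MM\times\C\longrightarrow V\,,\qquad(u,\zeta)\longmapsto u(\zeta)\,,
\]
is proper. Over $\{|y|>1\}$ it is a diffeomorphism, so its degree is
$\pm1$. It is therefore surjective on homology, by Poincar\'e duality with
compact supports. It is also surjective on $\pi_1$, as one sees by lifting
it to the covering that belongs to the image subgroup. On the other hand,
$\ev$ is homotopic to $(u,\zeta)\mapsto u(2)$, which takes values in the
contractible set $Y_2$. Hence $K\simeq V$ is simply connected and
acyclic, and so contractible.
\hfill Q.E.D.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{alp94}
M. Audin, F. Lalonde, L. Polterovich,
Symplectic rigidity: Lagrangian submanifolds,
in: \emph{Holomorphic Curves in Symplectic Geometry},
Progr. Math. {\bf 117}, Birkh\"auser, Basel (1994), 271--321.

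\bibitem{bgz19}
K. Barth, H. Geiges, K. Zehmisch,
The diffeomorphism type of symplectic fillings,
\emph{J. Symplectic Geom.} {\bf 17} (2019), 929--971.

\bibitem{bsz25}
J. Bimmermann, B. Stratmann, K. Zehmisch,
Fitting without fittings,
arXiv:2506.07525, version dated 9 June 2025.

\bibitem{gnw16}
P. Ghiggini, K. Niederkr\"uger, C. Wendl,
Subcritical contact surgeries and the topology of symplectic fillings,
\emph{J. \'Ec. polytech. Math.} {\bf 3} (2016), 163--208.

\bibitem{ko26}
M. Kwon, T. Oba,
Symplectic fillings of unit cotangent bundles of spheres and applications,
\emph{Adv. Math.} {\bf 486} (2026), 110748; arXiv:2402.10363.

\bibitem{kz19}
M. Kwon, K. Zehmisch,
Fillings and fittings of unit cotangent bundles of odd-dimensional spheres,
\emph{Q. J. Math.} {\bf 70} (2019), 1253--1264; arXiv:1811.07617.

\bibitem{mnw13}
P. Massot, K. Niederkr\"uger, C. Wendl,
Weak and strong fillability of higher dimensional contact manifolds,
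\emph{Invent. Math.} {\bf 192} (2013), 287--373.

\bibitem{mcd91}
D. McDuff,
Symplectic manifolds with contact type boundaries,
\emph{Invent. Math.} {\bf 103} (1991), 651--671.

\bibitem{mcsa04}
D. McDuff, D. Salamon,
\emph{$J$-holomorphic Curves and Symplectic Topology},
Amer. Math. Soc. Colloq. Publ. {\bf 52}, Providence, RI (2004).

\bibitem{miln65}
J. Milnor,
\emph{Lectures on the $h$-Cobordism Theorem},
Princeton University Press, Princeton, NJ (1965).

\end{thebibliography}

\end{document}
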